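\documentclass[envcountsame,a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[UKenglish]{babel}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\mathbb{A}}
\newcommand{\Tree}[1][\infty]{\mathfrak{T}_{#1}^{C}}
\newcommand{\lex}{\sqsubseteq}
\newcommand{\neX}{\mathsf{X}}
\newcommand{\PSPACE}{\ensuremath{\mathrm{PSPACE}}}
\DeclareMathOperator{\prof}{prof}
\DeclareMathOperator{\SAT}{SAT}
\DeclareMathOperator{\MC}{MC}

\begin{document}
\title{Deciding Constraint LTL over Trees by Rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  A tree constraint automaton is a B\"uchi automaton whose data values
  are words, which it compares with each other and with constants in
  the prefix order and the lexicographic order. Kartzow and Weidner
  showed that emptiness of these automata is in \PSPACE. They deduced
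  that satisfiability and model checking for constraint LTL are
  \PSPACE-complete over trees of every branching degree. We give a
  short, self-contained proof. It lets the lengths of common prefixes
  take real values, so that a loop can be repeated by iterating one
  increasing bijection of the real line. Over the infinitely branching
  tree, the same proof also covers comparisons between these lengths.
\end{abstract}

\section{Introduction}

In constraint LTL, the atomic formulas compare the values that
variables take at nearby moments. With integer values the logic speaks
about counters, and its satisfiability problem is \PSPACE-complete
\cite{DemriD07,DemriG08}. With words as values, that is, with nodes of
a tree, it speaks about stack contents. The obstacle in both cases is
that constraints may be satisfiable for any finite number of steps
without being satisfiable forever. For example, a word cannot keep
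growing while it remains a prefix of a fixed word.

Kartzow and Weidner \cite{KW15} (KW below) proved that satisfiability
and model checking are \PSPACE-complete over trees with prefix order,
lexicographic order and constants. The core of their work is an
emptiness test for constraint automata. Independently, Demri and Deters
\cite{DemriD16} (DD below) obtained the satisfiability result without
the lexicographic order, but with length comparisons. Their theorem
also underlies a recent upper bound for prefix and suffix constraints
\cite{Michaliszyn26}.

We reprove the full result of KW. A tuple of words is described, up to
an automorphism of the infinitely branching tree, by its lexicographic
order and by the lengths of its pairwise common prefixes. We call these
lengths \emph{levels}. Constraints do not change their truth value when
the levels are moved in an order-preserving way, so we allow levels to
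be real numbers. Suppose that a loop fixes all levels up to some
threshold and raises all others. Its effect is then that of a single
increasing bijection $\gamma$ of $\R$, and its images under
$\gamma,\gamma^2,\dots$ fit together into an infinite path. Every level
either stays fixed or tends to infinity. Hence the levels on this path
can be renumbered by natural numbers, which gives a run.

The proof relates to earlier work as follows.
\begin{enumerate}
\item From KW we take the plan of guessing a loop that can be
  recognised from its two ends, the reduction from formulas to
  automata, and the coding of rationals that handles finite branching.
  Our expanding loops play the role of their noncontracting ones. KW
  make such a loop repeatable by a three-case procedure that inserts
  gaps into the tree, where each insertion may call for further ones.
  They also need a well-quasi-order compatible with the transitions, a
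  product of types, and extension lemmas for trees with large gaps.
  Rescaling replaces all of this.
\item The idea of recording lengths of common prefixes is due to DD.
  They axiomatise the possible lengths and then invoke the \PSPACE\
  bound for LTL with integer constraints. We need neither the axioms
  nor that bound, and we retain the lexicographic order.
\item For automata over $(\N,<)$, it is known that the order type of
  the ends of a loop decides whether the loop can be iterated; see
  Segoufin and Toru\'nczyk \cite{SegoufinT11} and Exibard et
  al.~\cite[Sect.~4]{ExibardFLR22}. The latter also pass through a
  dense order. Our loop condition is a condition of this kind, imposed
  on levels. We prove directly what we need about it.
\end{enumerate}
Besides textbook facts, we use only the classical results on
propositional LTL \cite{SistlaC85,VardiW94}.

KW asked whether prefix order, lexicographic order and length
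comparisons can be treated together. For the infinitely branching tree
our proof does so without change (Corollary~\ref{cor:lengths}). We do
not settle this additional question for finite branching, because our
reduction for that case distorts lengths.

\section{Constraint LTL over Trees and Its Decision Problems}

This section fixes the definitions and derives the main theorem from
the emptiness test of Section~\ref{sec:emptiness}.

\subsection{Trees and Formulas}

Put $\Sigma_\infty=\Q$ and $\Sigma_k=\{1,\dots,k\}$ for
$2\le k<\infty$. For a finite list $C$ of words over $\Sigma_k$, the
\emph{constants}, let
\[
  \Tree[k]=(\Sigma_k^*,\preceq,\lex,C).
\]
Here $\preceq$ is the prefix order, and $u\lex v$ holds if
$u\preceq v$ or if $u$ has the smaller letter at the first position
where the words differ. We write $u\sqcap v$ for the longest common
prefix, and $u(0),\dots,u(|u|-1)$ for the letters of $u$.

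A \emph{term} is a constant or an expression $\neX^i x$ with a variable
$x$. An \emph{atom} compares two terms by $=$, $\preceq$ or $\lex$.
\emph{Formulas} are built from atoms with the Boolean connectives and
the temporal operators $\neX$, $\mathsf U$ and $\mathsf G$. A formula
in the variables $x_1,\dots,x_n$ is evaluated on a \emph{data word}
$(\bar w_t)_{t\in\N}$ with $\bar w_t\in(\Sigma_k^*)^n$. At time $t$,
the term $\neX^i x_j$ denotes the $j$-th entry of $\bar w_{t+i}$; the
rest is as in LTL. As usual, $\neX^i$ counts as $i$ symbols, and
constants are written letter by letter.

\subsection{Automata with Constraints}

\begin{definition}
  A \emph{$\Tree[k]$-constraint automaton} $\Aut=(Q,I,F,\delta)$ of
  dimension $n$ has a finite set $Q$ of states, sets $I,F\subseteq Q$
  of initial and final states, and a finite set $\delta$ of transitions
  $(q,\beta,p)$. The \emph{guard} $\beta(\bar x,\bar y)$ is a
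  quantifier-free formula over $\Tree[k]$ in $2n$ variables. We write
  $(q,\bar w)\to(p,\bar v)$ if $\beta(\bar w,\bar v)$ holds for some
  $(q,\beta,p)\in\delta$.

  A \emph{run} is an infinite sequence
  $(q_0,\bar w_0)\to(q_1,\bar w_1)\to\cdots$. It is \emph{accepting} if
  $q_0\in I$ and $q_t\in F$ for infinitely many $t$. In that case
  $\Aut$ \emph{accepts} $(\bar w_t)_{t\in\N}$.
\end{definition}

\subsection{Satisfiability and Model Checking}

The problem $\SAT(\Tree[k])$ asks, for given $C$ and $\varphi$, whether
some data word satisfies $\varphi$. In $\MC(\Tree[k])$ an automaton
$\Aut$ is given as well, and the data word must also be accepted by
$\Aut$.

\begin{theorem}[Kartzow and Weidner]\label{thm:main}
  For every $k\in\{\infty,2,3,\dots\}$, the problems $\SAT(\Tree[k])$
  and $\MC(\Tree[k])$ are \PSPACE-complete. This remains true if $k$ is
  part of the input, even in binary.
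\end{theorem}
\begin{proof}
  Satisfiability of propositional LTL is \PSPACE-hard \cite{SistlaC85}.
  It reduces to $\SAT$ by replacing each proposition with an equation
  between two variables of its own. In turn, $\SAT$ is the case of
  $\MC$ in which $\Aut$ accepts everything. It remains to put $\MC$ in
  \PSPACE. We may assume that $\Aut$ and $\varphi$ have the same
  variables $x_1,\dots,x_n$.

  \smallskip\noindent\textbf{Case $k=\infty$.}
  Let $d$ be the largest exponent in a term of $\varphi$. For each
  variable $x=x^{(0)}$ add variables $x^{(1)},\dots,x^{(d)}$, and let
  every guard of $\Aut$ demand that $x^{(i+1)}$ equals the next value
  of $x^{(i)}$, for all $i<d$. Then $x^{(i)}$ can replace $\neX^i x$ in
  $\varphi$, so that atoms refer to the current time only.

  Now regard the atoms as propositions. By \cite{VardiW94}, the models
  of a propositional LTL formula are recognised by a B\"uchi automaton
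  whose states have polynomial length and whose states, initial states,
  final states and transitions can be recognised in polynomial space.
  Each transition reads a set of atoms; replace this set by the guard
  saying that exactly these atoms hold. The usual B\"uchi product with
  $\Aut$ accepts the models of $\varphi$ that $\Aut$ accepts.
  Theorem~\ref{thm:emptiness} below tests this product for emptiness in
  polynomial space without writing it down.

  \smallskip\noindent\textbf{Case $k<\infty$.}
  Add the empty word and all prefixes of constants to $C$.
  Lemma~\ref{lem:finite} in the appendix computes in polynomial time a
  quantifier-free formula $\chi(x)$ that defines in $\Tree$ a set
  $U\supseteq\Sigma_k^*$ which embeds into $\Tree[k]$. A witness for
  $(\Aut,\varphi)$ over $\Tree[k]$ has its values in $U$. Conversely,
  the embedding turns a witness with values in $U$ into one over
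  $\Tree[k]$. So it suffices to apply the first case to $\Aut$ and
  $\varphi\land\mathsf G\bigwedge_{i=1}^n\chi(x_i)$. \qed
\end{proof}

\section{Emptiness of Constraint Automata}\label{sec:emptiness}

We first replace tuples of words by profiles, whose levels can be
rescaled. We then show that accepting runs correspond to certain finite
paths of profiles, and finally we search for such a path.

\begin{theorem}[Kartzow and Weidner]\label{thm:emptiness}
  The emptiness problem for $\Tree$-constraint automata is
  \PSPACE-complete. The upper bound also holds for implicitly given
  automata, provided that the dimension, the size of $C$ and the length
  of a state are polynomial, and that $q\in Q$, $q\in I$, $q\in F$ and
  $(q,\bar w)\to(p,\bar v)$ can be tested in polynomial space.
\end{theorem}

Fix an automaton $\Aut$ of dimension $n$. In this section, words are
elements of $\Q^*$, and $m$ is the greatest length of a constant ($0$
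if there is none).

\subsection{Profiles and Rescalings}

\begin{definition}
  Let $\bar w$ be a tuple of words, and let $u_1,u_2,\dots$ list the
  constants followed by the entries of $\bar w$. The \emph{profile} of
  $\bar w$ is $\prof(\bar w)=(R,\lambda)$, where
  \[
    R=\{(i,j)\mid u_i\lex u_j\}
    \quad\text{and}\quad
    \lambda_{ij}=|u_i\sqcap u_j|.
  \]
  The entries of the matrix $\lambda$ are called \emph{levels}. A
  \emph{rescaling} is an increasing bijection $\gamma\colon\R\to\R$
  that fixes every number $\le m$. It acts on pairs $(R,\lambda)$ by
  keeping $R$ and applying $\gamma$ to each level.
\end{definition}

Rescalings form a group, and the levels of rescaled profiles lie in
$\{0,\dots,m\}\cup(m,\infty)$. Call a set of such levels \emph{locally
finite} if it has finitely many elements below each bound. If
$\ell_1<\ell_2<\cdots$ are the elements above $m$ of a locally finite
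set, then $\ell_i\mapsto m+i$ extends to a piecewise linear rescaling.
We say that this rescaling \emph{normalises} the set.

The relations $=$ and $\lex$ can be read off $R$, and $u_i\preceq u_j$
is equivalent to $\lambda_{ij}=\lambda_{ii}$. Therefore, whenever
$\prof(\bar w',\bar v')=\gamma\prof(\bar w,\bar v)$ for a rescaling
$\gamma$,
\begin{equation}\label{eq:guards}
  (q,\bar w)\to(p,\bar v)
  \quad\Longleftrightarrow\quad
  (q,\bar w')\to(p,\bar v').
\end{equation}

We need two facts about the tree. In their proofs, $(u_i)$ and $(u_i')$
are the lists $(C,\bar w)$ and $(C,\bar w')$, and
$(R,\lambda)=\prof(\bar w)$.

\begin{lemma}\label{lem:realise}
  If $\gamma$ is a rescaling and all levels of $\gamma\prof(\bar w)$
  are integers, then $\gamma\prof(\bar w)=\prof(\bar w')$ for some
  tuple $\bar w'$.
\end{lemma}
\begin{proof}
  Let $L$ consist of $0,\dots,m$ and all $\lambda_{ij}$. Define $u_i'$
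  as the word of length $\gamma(|u_i|)$ that has the letter $u_i(\ell)$
  at position $\gamma(\ell)$, for each $\ell\in L$ with $\ell<|u_i|$,
  and the letter $0$ elsewhere. This leaves the constants unchanged.
  For $\ell=\lambda_{ij}$, the words $u_i'$ and $u_j'$ share their
  first $\gamma(\ell)$ letters. At position $\gamma(\ell)$, each of
  them ends or carries a letter exactly as its original does at
  position $\ell$. So $|u_i'\sqcap u_j'|=\gamma(\ell)$, and
  $u_i'\lex u_j'$ if and only if $u_i\lex u_j$. \qed
\end{proof}

\begin{lemma}\label{lem:auto}
  If $\prof(\bar w)=\prof(\bar w')$, then some map
  $\alpha\colon\Q^*\to\Q^*$ sends $\bar w$ to $\bar w'$ and preserves
  the profile of every tuple.
\end{lemma}
\begin{proof}
  Let $z$ be a word of length $\ell$, and consider those $u_i$ that
  properly extend $z$. For two of them we have $\lambda_{ij}\ge\ell$.
  Moreover, $u_i(\ell)=u_j(\ell)$ holds if $\lambda_{ij}>\ell$, and
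  otherwise the two letters differ and are ordered as $R$ prescribes.
  The same is true of $u_i'(\ell)$ and $u_j'(\ell)$. Hence
  $u_i(\ell)\mapsto u_i'(\ell)$ is a finite, strictly increasing
  partial map. Extend it to an increasing bijection $\pi_z$ of $\Q$.

  Put $\alpha(\varepsilon)=\varepsilon$ and
  $\alpha(za)=\alpha(z)\pi_z(a)$. This map renames the children of each
  node in an order-preserving way, so it preserves lengths, $\sqcap$
  and $\lex$. By construction $\alpha(u_i)=u_i'$ for all $i$. In
  particular $\alpha$ fixes the constants, and thus preserves profiles.
  \qed
\end{proof}

\subsection{Emptiness and Expanding Loops}

\begin{definition}
  The \emph{profile graph} has the vertices $(q,\gamma\prof(\bar w))$,
  where $q\in Q$, $\bar w$ is an $n$-tuple of words and $\gamma$ is a
  rescaling. For every step $(q,\bar w)\to(p,\bar v)$ and every
  rescaling $\gamma$, it has the edge
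  \[
    (q,\gamma\prof(\bar w,\bar v),p)
    \quad\text{from}\quad (q,\gamma\prof(\bar w))
    \quad\text{to}\quad (p,\gamma\prof(\bar v)).
  \]
  A vertex is \emph{initial} or \emph{final} if its state is.
\end{definition}

The two ends of an edge are obtained from it by restricting the
indices. A path is a sequence of consecutive edges, and its levels are
all the levels of these edges. Rescalings map paths to paths and do not
change states.

An infinite path need not come from a run. For instance, the guard
$x_1\prec y_1\prec x_2=y_2$ can be taken forever in the profile graph,
with the length of the first word converging to a finite limit. The
next lemma shows that accumulation of levels is the only obstruction.

\begin{lemma}\label{lem:lift}
  If the set of levels of an infinite path is locally finite, then
  $\Aut$ has a run with the same sequence of states.
\end{lemma}
\begin{proof}
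  Normalise the levels. By Lemma~\ref{lem:realise} and
  \eqref{eq:guards}, the $t$-th edge now has the form
  $(q_t,\prof(\bar w_t,\bar v_t),q_{t+1})$ with
  $(q_t,\bar w_t)\to(q_{t+1},\bar v_t)$. As the edges are consecutive,
  $\prof(\bar v_t)=\prof(\bar w_{t+1})$. Put $\bar z_0=\bar w_0$. Given
  $\bar z_t$ with the profile of $\bar w_t$, take $\alpha$ from
  Lemma~\ref{lem:auto} with $\alpha(\bar w_t)=\bar z_t$, and put
  $\bar z_{t+1}=\alpha(\bar v_t)$. Then $\bar z_{t+1}$ has the profile
  of $\bar w_{t+1}$, and $(q_t,\bar z_t)\to(q_{t+1},\bar z_{t+1})$ by
  \eqref{eq:guards}. \qed
\end{proof}

\begin{definition}
  Let $V$ and $W$ be vertices with level matrices $\lambda$ and $\mu$.
  The pair $(V,W)$ is \emph{expanding} if some rescaling maps $V$ to
  $W$ and there is a \emph{threshold} $\theta\ge m$ such that, for all
  $i,j$,
  \[
    \lambda_{ij}=\mu_{ij}\le\theta
    \qquad\text{or}\qquad
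    \theta<\lambda_{ij}<\mu_{ij}.
  \]
  A \emph{lasso} consists of a finite path $\rho$ from an initial
  vertex to a final vertex $V$ and a nonempty finite path $\sigma$ from
  $V$ to a vertex $W$ such that $(V,W)$ is expanding.
\end{definition}

The image of a lasso under a rescaling $\gamma$ is again a lasso, with
threshold $\gamma(\theta)$.

\begin{proposition}\label{prop:lasso}
  $\Aut$ has an accepting run if and only if there is a lasso.
\end{proposition}
\begin{proof}
  $(\Rightarrow)$. The profiles of the steps of an accepting run form a
  path whose levels are natural numbers. Normalisation shows that there
  are only finitely many vertices up to rescaling. So the path has an
  infinite subsequence of final vertices that are rescalings of each
  other. Every infinite sequence in $\N$ has a constant or a strictly
  increasing subsequence. Thinning out once for each $(i,j)$, we may
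  assume that every entry of the level matrix is constant or strictly
  increasing. Let $\theta$ be the maximum of $m$ and the constant
  entries. Choose $V$ in the subsequence so late that all other entries
  exceed $\theta$, and let $W$ be a later member. Then $(V,W)$ is
  expanding.

  \smallskip\noindent
  $(\Leftarrow)$. Take a lasso, with notation as in the definition. The
  map $\lambda_{ij}\mapsto\mu_{ij}$ is well defined and strictly
  increasing, because $W$ is a rescaling of $V$. Let $\gamma$ be the
  identity on $(-\infty,\theta]$, let it send each
  $\lambda_{ij}>\theta$ to $\mu_{ij}$, interpolate linearly in between,
  and continue with slope $2$ beyond the last prescribed point. Then
  $\gamma$ is a rescaling with $\gamma(V)=W$, and $\gamma(x)>x$ for all
  $x>\theta$. Consequently
  \[
    \rho\;\sigma\;\gamma(\sigma)\;\gamma^2(\sigma)\;\gamma^3(\sigma)\cdots
  \]
  is an infinite path that starts in an initial vertex and visits final
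  vertices infinitely often.

  Its levels are the finitely many levels of $\rho$ together with the
  sequences $x,\gamma(x),\gamma^2(x),\dots$ for the finitely many
  levels $x$ of $\sigma$. For $x\le\theta$ this sequence is constant.
  For $x>\theta$ it increases, and it tends to infinity, since a finite
  limit would be a fixed point of the continuous map $\gamma$ above
  $\theta$. So the set of levels is locally finite, and
  Lemma~\ref{lem:lift} yields an accepting run. \qed
\end{proof}

\subsection{Emptiness and the Search for a Lasso}

Let $B=m+2(|C|+2n)^2$, and call a vertex or an edge \emph{small} if its
levels lie in $\{0,\dots,B\}$. A vertex and an edge have at most
$2(|C|+2n)^2$ levels together, so one normalisation makes both small.
This lets us follow a lasso edge by edge.

\begin{proof}[of Theorem~\ref{thm:emptiness}]
  The algorithm stores two small vertices, an anchor $V$ and a current
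  vertex $W$. In a \emph{move}, it guesses a small vertex $V'$ and a
  small edge $E$, checks that a single rescaling maps $V$ to $V'$ and
  $W$ to the source of $E$, and then replaces $V$ by $V'$ and $W$ by
  the target of $E$. It proceeds in three phases.
  \begin{enumerate}
  \item Guess a small initial vertex $W$ and set $V:=W$.
  \item Make any number of moves, check that $W$ is final, and set
    $V:=W$.
  \item Make at least one move, and accept if $(V,W)$ is expanding.
  \end{enumerate}

  \noindent\textbf{Correctness.}
  Given an accepting computation, build a path alongside it: at each
  move, apply the rescaling of that move to the path built so far and
  append $E$. This path always leads from an initial vertex to $W$.
  During phase~3, its vertex at the point where phase~2 ended is $V$.
  So we end with a lasso. Conversely, the algorithm can follow any
  lasso. First rescale the lasso so that its first vertex is small.
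  Before each move, rescale the whole lasso so that the anchor and the
  next edge are small, and guess these two. Lassos remain lassos under
  rescaling, so the last test succeeds.

  \smallskip\noindent\textbf{Space.}
  By Lemma~\ref{lem:realise} and \eqref{eq:guards}, the small edges are
  exactly the triples $(q,\prof(\bar w,\bar v),p)$ such that
  $(q,\bar w)\to(p,\bar v)$ and all words have length at most $B$.
  These words contain at most $2nB$ letters. Their profile is
  unaffected by an order-preserving renaming of letters that fixes the
  letters of the constants. So it suffices to use the letters of the
  constants and $2nB$ equally spaced rationals from each of the
  intervals into which these letters cut $\Q$. We can thus guess a
  small edge in polynomial space by guessing its states and words, and
  likewise a small vertex.

  Two lists of levels are related by a rescaling if and only if they
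  agree after normalisation, which is easy to check. In the last test,
  it suffices to try $\theta\in\{m,\dots,B\}$. By
  Proposition~\ref{prop:lasso} and Savitch's theorem, emptiness is in
  \PSPACE.

  \smallskip\noindent\textbf{Hardness.}
  The truth values of $x_i=x_n$ for $i<n$ store $n-1$ arbitrary bits.
  Guards of polynomial size can therefore describe the initial
  configuration, one step, and the accepting configurations of a
  polynomially space-bounded Turing machine. Once the machine accepts,
  the automaton enters a final state and stays there. \qed
\end{proof}

\begin{corollary}\label{cor:lengths}
  Over $\Tree$, emptiness, satisfiability and model checking remain
  \PSPACE-complete if guards and formulas may also contain atoms
  $|t_1\sqcap t_2|\le|t_3\sqcap t_4|$ for terms $t_1,\dots,t_4$.
\end{corollary}
\begin{proof}
  The upper bounds for $k=\infty$ use only that guards satisfy
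  \eqref{eq:guards} and can be evaluated in polynomial space. The new
  atoms compare two levels, so both properties persist. \qed
\end{proof}

\begin{thebibliography}{9}

\bibitem{DemriD16}
Demri, S., Deters, M.: Temporal logics on strings with prefix relation.
J. Log. Comput. 26(3), 989--1017 (2016)

\bibitem{DemriD07}
Demri, S., D'Souza, D.: An automata-theoretic approach to constraint
LTL. Inf. Comput. 205(3), 380--415 (2007)

\bibitem{DemriG08}
Demri, S., Gascon, R.: Verification of qualitative $\mathbb{Z}$
constraints. Theor. Comput. Sci. 409(1), 24--40 (2008)

\bibitem{ExibardFLR22}
Exibard, L., Filiot, E., Lhote, N., Reynier, P.-A.: Computability of
data-word transductions over different data domains. Log. Methods
Comput. Sci. 18(3) (2022). arXiv:2101.07038

\bibitem{KW15}
Kartzow, A., Weidner, T.: Model checking constraint LTL over trees.
arXiv:1504.06105 (2015)

\bibitem{Michaliszyn26}
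Michaliszyn, J.: Undecidability of reachability for constraint automata
on words. arXiv:2610.15875 (2026)

\bibitem{SegoufinT11}
Segoufin, L., Toru\'nczyk, S.: Automata based verification over
linearly ordered data domains. In: STACS 2011. LIPIcs, vol.~9,
pp. 81--92 (2011)

\bibitem{SistlaC85}
Sistla, A.P., Clarke, E.M.: The complexity of propositional linear
temporal logics. J. ACM 32(3), 733--749 (1985)

\bibitem{VardiW94}
Vardi, M.Y., Wolper, P.: Reasoning about infinite computations. Inf.
Comput. 115(1), 1--37 (1994)

\end{thebibliography}

\appendix

\section{Finite Branching in Theorem~\ref{thm:main}}

An \emph{embedding} is an injective map that preserves $\preceq$ and
$\lex$ in both directions and fixes the constants, if there are any.
The map $g$ in the following proof is the one used by KW.

\begin{lemma}\label{lem:finite}
  Given $2\le k<\infty$ in binary and a finite prefix-closed set
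  $C\subseteq\Sigma_k^*$ containing $\varepsilon$, one can compute in
  polynomial time a quantifier-free formula $\chi(x)$ that defines in
  $\Tree$ a set $U\supseteq\Sigma_k^*$ which embeds into $\Tree[k]$.
\end{lemma}
\begin{proof}
  No word of $K=\{11,22\}^*12$ is a proper prefix of another. The order
  $\lex$ on $K$ is the in-order of the infinite binary tree, since
  $z12$ lies between the words that begin with $z11$ and those that
  begin with $z22$. This order is dense: if a node $s$ precedes a node
  $t$, then the right child of $s$ or the left child of $t$ lies
  between them. So there is a strictly increasing map $\Q\to K$.
  Applying it letter by letter gives a map
  $g\colon\Q^*\to\{1,2\}^*$. It sends proper prefixes to proper
  prefixes, and it sends $\preceq$-incomparable words to incomparable
  words in the same lexicographic order. Thus $g$ is an embedding of
  the trees without constants.

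  A \emph{region} is a set $cJ\Q^*$, where $c\in C$ and $J$ is one of
  the open intervals into which the letters $a$ with $ca\in C$ cut
  $\Q$. There are fewer than $2|C|$ regions, and they partition
  $\Q^*\setminus C$. The region $cJ\Q^*$ is defined by
  \[
    c\prec x\;\land
    \bigwedge_{ca\in C}ca\not\preceq x\;\land
    \bigwedge_{ca\in C,\ a<J}ca\lex x\;\land
    \bigwedge_{ca\in C,\ a>J}x\lex ca .
  \]
  A word $v$ outside this region stands in the same relations to all
  words inside it. Indeed, either $v\preceq c$, or $v$ is incomparable
  with $c$, or $v$ continues $c$ with a letter that is below all of $J$
  or above all of $J$.

  Let $U$ be the union of $C$ and those regions for which $J$ meets
  $\Sigma_k$, and let $\chi$ be the corresponding disjunction. Then
  $\Sigma_k^*\subseteq U$. For each of these regions choose
  $j\in J\cap\Sigma_k$ and map its words by $w\mapsto cj\,g(w)$. Map
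  each constant to itself. The resulting map $U\to\Sigma_k^*$ preserves
  all relations within a region in both directions, because $g$ does.
  It also sends each region into itself, so by the previous paragraph
  it does the same for all remaining pairs of words. \qed
\end{proof}

\end{document}
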